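\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Group velocity and dispersion coefficients]{The group velocity and
dispersion coefficients for periodic wave equations on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the wave equation on the line with positive periodic coefficients, we show
that the squared group velocity is a concave function of the squared frequency
on every band. We also show that the mass--spring chain minimizes every Taylor
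coefficient of the wavenumber, given the first two. It follows that the expansion
$\omega^2=c^2k^2(1+r_1k^2+r_2k^4+\cdots)$ of the lowest band satisfies
$r_2\le\frac25r_1^2$, which proves a recent conjecture. The constant is optimal,
and the results extend to systems.
\end{abstract}

\maketitle

\section{Introduction}

Time-harmonic solutions of $\rho(x)u_{tt}=(L(x)u_x)_x$ are governed by the
eigenvalue problem
\begin{equation}\label{wave}
-(L(x)u')'=\lambda\rho(x)u,\qquad \lambda=\omega^2,
\end{equation}
where $u(x)\in\C^n$, and $L$ and $\rho$ are $1$-periodic, real symmetric,
positive definite $n\times n$ matrices with $L^{-1},\rho\in L^1(0,1)$. When
$n=1$, let $\omega(k)^2$ denote the least eigenvalue of \eqref{wave} under the
condition $u(x+1)=e^{ik}u(x)$, $0\le k\le\pi$. Near $k=0$ we have convergent
expansions
\begin{equation}\label{expansion}
\begin{aligned}
\omega(k)^2&=c^2k^2(1+r_1k^2+r_2k^4+\cdots),\\
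\frac{ck}{\omega(k)}&=1+g_1k^2+g_2k^4+g_3k^6+\cdots,
\end{aligned}
\end{equation}
in which $c$ is the homogenized wave speed and $g_1=-r_1/2$.

Our goal is to find out how the leading dispersion coefficient $r_1$ constrains
the higher ones. In particular, we will prove Conjecture 11.14 of \cite{EM},
which asserts that
\begin{equation}\label{conj}
r_2\le\tfrac25\,r_1^2
\end{equation}
for all positive periodic $L$ and $\rho$.

Dispersive effective equations for periodic media go back to Santosa and Symes
\cite{SS}, and the coefficients in \eqref{expansion} determine the propagation
of long waves over long times \cite{ABV,ALR,DLS}. The inequality $r_1\le0$ is
due to Conca, Orive and Vanninathan \cite{COV}, and optimal bounds on $r_1$ for
two-phase media appear in \cite{CSSV}. The coefficient $r_2$ can have either
sign. In \cite{EM}, the bound \eqref{conj} is established for two-layer media,
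for media with $r_1\le-1/48$, and for media of moderate impedance contrast. The
remaining weakly dispersive media are left open there.

We work with the first order system
\begin{equation}\label{system}
u'=P(x)w,\qquad w'=-\lambda Q(x)u,
\end{equation}
which is \eqref{wave} when $P=L^{-1}$ and $Q=\rho$. So that the extremal medium
is included, we assume only the following.

\medskip
\noindent{\bf (H)} {\it The matrices $P$ and $Q$ are $1$-periodic, locally
integrable, real symmetric and positive semidefinite, and their means $\bar P$
and $\bar Q$ are positive definite.}

\medskip
Let $M(\lambda)$ be the monodromy matrix of \eqref{system} over $[0,1]$. Its
eigenvalues are the {\it multipliers}. For $\lambda\notin[0,\infty)$, exactly
$n$ of them lie in the open unit disc. This and the other basic facts quoted
below are proved in Section \ref{sec:quasi}.

\begin{definition}\label{def}
Write the product of the multipliers in the unit disc as $e^{i\kappa(\lambda)}$,
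with $\kappa$ analytic in $\C\setminus[0,\infty)$ and purely imaginary on the
negative axis. The {\it quasimomentum} is $K(\omega)=\kappa(\omega^2)$,
$\Im\omega>0$. A {\it pass band} is an open interval of real $\omega$ on which
all $2n$ eigenvalues of $M(\omega^2)$ have modulus one.
\end{definition}

The function $K$ continues analytically across each pass band, where it is real
and $K'>0$. We set
\[
v=1/K'.
\]
For $n=1$ we have $2\cos K=\tr M$, and $v$ is the modulus of the group velocity.
For $n>1$, $K$ is the sum of the wavenumbers of the $n$ right-moving waves, and
$1/v$ is the sum of the reciprocals of their group velocities.

There is always a maximal pass band $(-\omega_*,\omega_*)$ with
$0<\omega_*\le\infty$, and on it
\begin{equation}\label{tau}
K(\omega)=K'(0)\Big(\omega+\frac{\tau^2}{6}\omega^3+\cdots\Big)
\end{equation}
for some $\tau\ge0$. We compare $K$ with
\[
K_\tau(\omega)=K'(0)\,\frac{\arcsin\tau\omega}{\tau},\qquad
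K_0(\omega)=K'(0)\,\omega .
\]
For $\tau>0$ this is the dispersion relation of a chain of equal masses and
springs, and it has the same first two terms as \eqref{tau}.

The proof rests on two inequalities in the upper half-plane $\C_+$:
\begin{equation}\label{two}
\Im\kappa\ge0,\qquad \Re\kappa'\ge0 .
\end{equation}
The first is the positivity of the Lyapunov exponents. The second expresses the
monotonicity in $\lambda$ of the rotation number, that is, of the Maslov index
per unit length. By the second inequality, $\kappa'$ has a boundary argument
$\pi\xi$ with $|\xi|\le\frac12$, and the derivatives of $\log v$ are moments of
$\xi$. The difficulty is that $\xi$ changes sign. For $n=1$ it equals $\frac12$
and then $-\frac12$ in each bounded gap. We will deduce from the first
inequality that the partial integrals of $\xi(t)(t-\lambda_0)^{-2}$, starting
from a point $\lambda_0$ of a band, are nonetheless all nonnegative.

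We write $f\succeq g$ if each Taylor coefficient of $f$ at $\omega=0$ is at
least the corresponding coefficient of $g$. Our main results are the following.

\begin{theorem}\label{main}
Let $n\ge1$, and assume {\rm(H)}.
\begin{itemize}
\item[(i)] On every pass band, $v^2$ is a concave function of $\lambda=\omega^2$.
\item[(ii)] We have
\[
\log\frac{K'(\omega)}{K'(0)}\succeq-\frac12\log(1-\tau^2\omega^2),
\qquad K\succeq K_\tau .
\]
In particular, $\omega_*\le1/\tau$, and $K\ge K_\tau$ on $[0,\omega_*)$.
\item[(iii)] If $K\ne K_\tau$, then $d^2(v^2)/d\lambda^2<0$ throughout every pass
band, and the coefficient of $\omega^{2j+1}$ in $K-K_\tau$ is positive for every
$j\ge2$. If $P$ and $Q$ are positive definite almost everywhere, then $K=K_\tau$
only when $\tau=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{scalar}
Consider \eqref{wave} with $n=1$. If $r_1=0$, then $\omega(k)=ck$. Otherwise
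$h=\sqrt{-12r_1}$ lies in $(0,1]$, and
\begin{equation}\label{coeffs}
r_2<\tfrac25\,r_1^2,\qquad g_2>\tfrac7{10}\,g_1^2,\qquad
g_3>\tfrac{31}{70}\,g_1^3,
\end{equation}
and
\begin{equation}\label{sine}
\omega(k)<\frac{2c}{h}\sin\frac{hk}{2},\qquad 0<k\le\pi .
\end{equation}
The constants in \eqref{coeffs} are optimal, and $r_2/r_1^2$ takes every value
in $(-\infty,\frac25)$.
\end{theorem}

\begin{remark}
The first two inequalities in \eqref{coeffs} are equivalent. As noted in
\cite{EM}, they imply that the safeguard built into the effective equation of
that paper is never needed through order five.
\end{remark}

\begin{remark}
Multiplying the period by $s$ multiplies $r_j$ by $s^{2j}$. Theorem \ref{scalar}
therefore identifies the pairs $(r_1,r_2)$ realized by positive media of
arbitrary period. They are $(0,0)$ and the pairs with $r_1<0$ and
$r_2<\frac25r_1^2$. We do not determine the exact range for a fixed period.
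\end{remark}

\begin{remark}
The analytic theory of the quasimomentum, including \eqref{two}, is classical
\cite{MO,JM,KS}, and it has been used to estimate effective masses \cite{KK}.
Exponential representations in terms of a boundary argument come from \cite{AD};
see \cite{GS} for their role in spectral theory. The first inequality in
\eqref{two} and the Cauchy--Schwarz inequality give only $r_2\le\frac54r_1^2$.

Two results in potential theory are close in spirit to Theorem \ref{main}. Benko,
Dragnev and Totik \cite{BDT} showed that equilibrium densities on the line are
log-convex on intervals. Concavity of the inverse square, as in (i), is a
stronger property than log-convexity. Baernstein, Laugesen and Pritsker
\cite{BLP} showed that a single interval is extremal for convex moments of
equilibrium measures. The chain, whose spectrum is a single interval, plays that
role in (ii). Our proof uses neither result.
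\end{remark}

Section \ref{sec:quasi} constructs the quasimomentum and collects its
properties. Section \ref{sec:wave} establishes the sign condition for $\xi$ and
derives the two theorems from it. Section \ref{sec:examples} works out four
examples, which show that the constants are sharp and indicate the limits of the
results.

\section{The quasimomentum}\label{sec:quasi}

Hypothesis (H) is in force throughout this section. The material is standard,
but we include proofs because $P$ and $Q$ may be degenerate. With
$\mu_1,\dots,\mu_{2n}$ denoting the multipliers, set
\[
\gamma(\lambda)=\sum_{j=1}^{2n}\log^+|\mu_j(\lambda)|,\qquad
D_\theta(\lambda)=\det\big(M(\lambda)-e^{i\theta}I\big).
\]
The function $\gamma$ is continuous on $\C$, and Jensen's formula gives
\begin{equation}\label{jensen}
\gamma(\lambda)=\frac1{2\pi}\int_0^{2\pi}\log|D_\theta(\lambda)|\,d\theta .
\end{equation}
For $\omega\ne0$, the substitution $w=\omega\tilde w$ shows that $M(\omega^2)$ is
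similar to the monodromy matrix $N(\omega)$ of $u'=\omega P\tilde w$,
$\tilde w'=-\omega Qu$. This matrix is entire in $\omega$, and
\begin{equation}\label{N}
\|N(\omega)\|\le e^{C|\omega|},\qquad
N(\omega)=I+\omega\begin{pmatrix}0&\bar P\\-\bar Q&0\end{pmatrix}+O(\omega^2).
\end{equation}

\begin{lemma}\label{lem:kappa}
The function $\kappa$ of Definition \ref{def} exists and is not constant, and
$\Im\kappa=\gamma>0$ on $\C\setminus[0,\infty)$. Moreover, $\Re\kappa'\ge0$ on
$\C_+$, and $\Im\kappa'\le0$ on $(-\infty,0)$.
\end{lemma}

\begin{proof}
Suppose that a solution of \eqref{system} satisfies
$(u,w)(1)=e^{i\theta}(u,w)(0)$. Integrating $(u^*w)'$ over a period gives
\[
\int_0^1w^*Pw\,dx=\lambda\int_0^1u^*Qu\,dx .
\]
If $\lambda\notin[0,\infty)$, both integrals must vanish. Then $Pw=Qu=0$ almost
everywhere, so $u$ and $w$ are constant, and (H) forces $u=w=0$. Thus no
multiplier has modulus one. Since $M(\lambda)$ is symplectic, the multipliers
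are invariant under $\mu\mapsto1/\mu$, and exactly $n$ lie in the unit disc.

Their product is analytic and nonzero on the simply connected domain
$\C\setminus[0,\infty)$. It is real on the negative axis, and it tends to $1$ as
$\lambda\to0$, because all eigenvalues of $M(0)$ equal $1$. Hence it is positive
on the negative axis, and $\kappa$ is well defined. We have $\Im\kappa=\gamma>0$
and $\gamma(0)=0$, so $\kappa$ is not constant.

By \eqref{N}, $D_\theta$ is entire of order at most $\frac12$, and we have just
seen that its zeros lie in $[0,\infty)$. Hadamard's theorem gives
\begin{equation}\label{hadamard}
D_\theta(\lambda)=C_\theta\,\lambda^{m_\theta}
\prod_j\Big(1-\frac{\lambda}{\lambda_j(\theta)}\Big),\qquad \lambda_j(\theta)>0 .
\end{equation}
Therefore $|D_\theta(x+iy)|$ and $|D_\theta(-y)|$ are nondecreasing in $y>0$. By
\eqref{jensen}, the same is true of $\gamma(x+iy)$ and $\gamma(-y)$. Since
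$\Re\kappa'=\partial_y\gamma$ and $\Im\kappa'=\partial_x\gamma$, the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:pass}
The function $K$ continues analytically across each pass band, where it is real
and $K'>0$. There is a maximal pass band $(-\omega_*,\omega_*)$ with
$\omega_*>0$, and $K$ is analytic and odd for $|\omega|<\omega_*$. Finally,
$K'''(0)\ge0$, with equality only if $K$ is linear.
\end{lemma}

\begin{proof}
The harmonic function $\Im K(\omega)=\gamma(\omega^2)$ is positive on $\C_+$ and
tends to zero on a pass band. The first assertion follows from the reflection
principle and Hopf's lemma.

For the second we use Krein's argument for the central stability zone
\cite{YS}. The block matrix in \eqref{N} has eigenvalues $\pm is_j$, where
$s_1^2,\dots,s_n^2$ are the eigenvalues of $\bar P\bar Q$ and $s_j>0$. For small
$\omega\ne0$, the multipliers therefore split into two continuously varying
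groups, $1+i\omega s_j+o(\omega)$ and $1-i\omega s_j+o(\omega)$. The first group
lies inside the unit circle when $\omega$ is on the positive imaginary axis, and
outside when $\omega$ is on the negative imaginary axis. No multiplier meets the
circle for nonreal $\omega$. So this group lies inside for all small $\omega$
with $\Im\omega>0$, outside for $\Im\omega<0$, and hence on the circle for small
real $\omega$. The second group is treated in the same way. Thus $\omega_*>0$.
Near zero, $K$ is real on the real axis and imaginary on the imaginary axis, so
it is odd.

The Herglotz representation of $K$ gives, for some $b\ge0$,
\[
K'(\omega)=b+\frac1\pi\int_\R\frac{\gamma(t^2)}{(t-\omega)^2}\,dt,\qquad
K'''(0)=\frac6\pi\int_\R\frac{\gamma(t^2)}{t^4}\,dt .
\]
This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:growth}
If $P$ and $Q$ are positive definite almost everywhere, then $K\ne K_\tau$
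whenever $\tau>0$.
\end{lemma}

\begin{proof}
For each $\theta$, the zeros of $D_\theta$ are the eigenvalues of a regular
self-adjoint Sturm--Liouville problem, so there are infinitely many. By
\eqref{hadamard}, the quotient
\[
\frac{\log|D_\theta(-y)|-\log|D_\theta(-1)|}{\log y}
\]
is nonnegative for $y>1$ and tends to infinity with $y$. Fatou's lemma and
\eqref{jensen} give $\gamma(-y)/\log y\to\infty$. On the other hand,
$\Im K_\tau(i\sqrt y)=O(\log y)$ when $\tau>0$.
\end{proof}

Since $\Re\kappa'\ge0$ and $\kappa$ is not constant, $\kappa'$ has no zeros in
$\C_+$, and $\arg\kappa'$ is a harmonic function bounded by $\pi/2$. Let
$\pi\xi(t)$ be its boundary value, which exists for almost every $t\in\R$. Then
$|\xi|\le\frac12$. By Lemma \ref{lem:kappa}, $\xi=-\frac12$ almost everywhere on
$(-\infty,0)$. By Lemma \ref{lem:pass}, $\xi(t)=0$ when $t>0$ and $\sqrt t$ lies
in a pass band. Put
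\[
\eta=\xi\,1_{(0,\infty)},\qquad
\ell(\lambda)=\log\frac{K'(\sqrt\lambda)}{K'(0)}
=\log\frac{2\sqrt\lambda\,\kappa'(\lambda)}{K'(0)} .
\]
The imaginary part of $\ell$ is bounded on $\C_+$ and has boundary value
$\pi\eta$. Also, $\ell$ is analytic at $0$, with $\ell(0)=0$. Consequently
\begin{equation}\label{exp}
\ell(\lambda)=\int_{\omega_*^2}^\infty
\Big(\frac1{t-\lambda}-\frac1t\Big)\eta(t)\,dt,\qquad
v^2=K'(0)^{-2}e^{-2\ell} .
\end{equation}
These formulas persist on the pass bands. In particular, $K=K_\tau$ if and only
if $\eta$ equals $\frac12$ on a half-line $(t_0,\infty)$ and vanishes elsewhere.
In that case $t_0=\tau^{-2}$, where $t_0=\infty$ is allowed.

\section{Application to the wave equation}\label{sec:wave}

We will use distributional boundary values. If $g$ is analytic above an open
interval and satisfies $|g(x+iy)|\le Cy^{-N}$ locally, then $g(\cdot+i0)$ exists
as a distribution on the interval \cite[Theorem 3.1.11]{H}. Taking this limit
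commutes with differentiation, and with multiplication by functions that are
analytic across the interval.

Suppose now that $|g(x+iy)|\le A/y$ for $|x|<2$, $0<y\le1$, and let
$\psi\in C_c^\infty(-2,2)$. The $y$-derivative of
$\int g(x+iy)(\psi+iy\psi')\,dx$ equals $\int g(x+iy)\,y\psi''\,dx$. Integrating
over $0<y<1$, we obtain
\begin{equation}\label{bv}
|\langle g(\cdot+i0),\psi\rangle|\le
A\big(\|\psi\|_{L^1}+\|\psi'\|_{L^1}+\|\psi''\|_{L^1}\big).
\end{equation}

\subsection{A sign condition for the argument}

The next proposition is the heart of the proof. It depends only on \eqref{two}.

\begin{proposition}\label{sign}
Let $\kappa$ be a nonconstant analytic function on $\C_+$ that satisfies
\eqref{two}, and let $\pi\xi$ be the boundary value of $\arg\kappa'$. Suppose
that $\kappa$ continues analytically, with real values, across an open interval
containing $\lambda_0$. Then
\begin{equation}\label{signineq}
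\int_{\lambda_0}^T\frac{\xi(t)}{(t-\lambda_0)^2}\,dt\ge0
\qquad\text{for every }T\in\R,
\end{equation}
where the integral is oriented.
\end{proposition}

\begin{proof}
As in Lemma \ref{lem:pass}, $\kappa'>0$ near $\lambda_0$, so $\xi$ vanishes
there. The function $-\overline{\kappa(2\lambda_0-\bar\lambda)}$ satisfies the
same hypotheses, with $\xi(t)$ replaced by $-\xi(2\lambda_0-t)$. It is therefore
enough to treat $T<\lambda_0$.

{\it Step 1. A change of variable.} The map $z=1/(\lambda_0-\lambda)$ preserves
$\C_+$. Set
\[
f(z)=\kappa(\lambda_0-1/z),\qquad \phi(x)=-\xi(\lambda_0-1/x).
\]
Since $\Im f\ge0$, the distribution $\nu=\Im f(\cdot+i0)$ is a nonnegative
measure. Both $\nu$ and $\phi$ are supported in some interval $(-b,b)$, and
$|\phi|\le\frac12$. The function $z^2f'(z)=\kappa'(\lambda_0-1/z)$ has bounded
argument, with boundary value $-\pi\phi$, and it tends to $\kappa'(\lambda_0)$
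as $z\to\infty$. Hence
\begin{equation}\label{fprime}
z^2f'(z)=\kappa'(\lambda_0)\exp\int_\R\frac{\phi(t)}{z-t}\,dt .
\end{equation}
The integral in \eqref{signineq} equals $\Phi(1/(\lambda_0-T))$, where
\[
\Phi(x)=\int_x^\infty\phi(t)\,dt .
\]
We must show that $\Phi\ge0$ on $[0,\infty)$. If this fails, then $\Phi$ attains
a negative minimum over $[0,\infty)$ at some $a\in[0,b)$.

{\it Step 2. Factorization at the minimum.} By \eqref{fprime} we have $H=mf'$,
where
\[
H(z)=\exp\int_a^b\frac{\phi(t)}{z-t}\,dt,\qquad
m(z)=\frac{z^2}{\kappa'(\lambda_0)}
\exp\Big(-\int_{-\infty}^a\frac{\phi(t)}{z-t}\,dt\Big).
\]
The factor $m$ is analytic across $(a,\infty)$ and positive there. We claim that
it is also increasing there. For $x>a$,
\[
\frac{m'(x)}{m(x)}=\frac2x+\int_{-\infty}^0\frac{\phi(t)}{(x-t)^2}\,dt
+\int_0^a\frac{\phi(t)}{(x-t)^2}\,dt .
\]
The first integral is at least $-1/(2x)$. In the second we write
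$\phi=-(\Phi-\Phi(a))'$ and integrate by parts, which gives
\[
\frac{\Phi(0)-\Phi(a)}{x^2}+2\int_0^a\frac{\Phi(t)-\Phi(a)}{(x-t)^3}\,dt .
\]
This is nonnegative by the choice of $a$. Thus $m'(x)/m(x)\ge3/(2x)>0$.

{\it Step 3. The residue of $H$.} The function $H$ is analytic off $[a,b]$ and
real on the rest of the real axis, and $H(z)=1+\Phi(a)/z+O(z^{-2})$ at infinity.
The distribution $U=\Im H(\cdot+i0)$ is thus supported in $[a,b]$, and Cauchy's
theorem gives
\begin{equation}\label{residue}
\langle U,1\rangle=-\pi\Phi(a)>0 .
\end{equation}
On $(a,\infty)$ we have $U=m\nu'$. Fix a smooth nondecreasing function $\chi$
that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and put
$\chi_\delta(x)=\chi((x-a)/\delta)$ for $0<\delta<1$. The product $m\chi_\delta$
is nondecreasing and $\nu\ge0$, so
\begin{equation}\label{negative}
\langle U,\chi_\delta\rangle=-\int(m\chi_\delta)'\,d\nu\le0 .
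\end{equation}

{\it Step 4. The endpoint contributes nothing.} Choose
$\psi\in C_c^\infty(-2,2)$ equal to $1-\chi$ on $[-1,\infty)$, and let
$H_\delta(z)=H(a+\delta z)$. Then
\[
\langle U,1-\chi_\delta\rangle
=\delta\,\Im\langle H_\delta(\cdot+i0),\psi\rangle .
\]
With $B=(b-a)/\delta$, $|x|<2$ and $0<y\le1$, the bound $|\phi|\le\frac12$ yields
\begin{align*}
\log|H_\delta(x+iy)|
&\le\frac12\int_0^B\frac{|x-t|}{(x-t)^2+y^2}\,dt\\
&\le\frac12\Big(\int_0^2+\int_0^{B+2}\Big)\frac{s\,ds}{s^2+y^2}
\le\frac14\log\frac{5\,((B+2)^2+1)}{y^4}.
\end{align*}
Hence $|H_\delta(x+iy)|\le C\delta^{-1/2}/y$, and \eqref{bv} shows that
$\langle U,1-\chi_\delta\rangle=O(\delta^{1/2})$. Letting $\delta\to0$ in
\eqref{negative}, we find $\langle U,1\rangle\le0$. This contradicts
\eqref{residue}.
\end{proof}

We will combine the proposition with an elementary fact. If $\Phi\ge0$ is
Lipschitz on $[0,\infty)$ and $|\Phi'|\le\frac12$, then
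\begin{equation}\label{triangle}
\Phi(\sigma)\ge\Big(\Phi(0)-\frac\sigma2\Big)_+,\qquad\text{and so}\qquad
\int_0^\infty\Phi\,d\sigma\ge\Phi(0)^2 .
\end{equation}

\subsection{Concavity on pass bands}\label{sec:concave}

Here we prove Theorem \ref{main}(i), together with its strict form, for
$\lambda>0$. Fix $\lambda_0>0$ with $\sqrt{\lambda_0}$ in a pass band, and define
\[
\Phi_\pm(\sigma)=\int_{\lambda_0}^{\lambda_0\pm1/\sigma}
\frac{\eta(t)}{(t-\lambda_0)^2}\,dt,\qquad\sigma>0 .
\]
Recall that $\eta=\xi$ on $(0,\infty)$ and $\eta=0$ on $(-\infty,0)$. Thus
$\Phi_\pm\ge0$ by Proposition \ref{sign}, and $\Phi_-$ is constant on
$(0,1/\lambda_0]$. Both functions vanish for large $\sigma$, and
\[
\Phi_\pm'(\sigma)=\mp\eta(\lambda_0\pm1/\sigma)\in[-\tfrac12,\tfrac12].
\]
In particular they extend continuously to $\sigma=0$. Differentiating
\eqref{exp} and substituting $t=\lambda_0\pm1/\sigma$, we get
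\begin{align*}
\ell'(\lambda_0)&=\int_\R\frac{\eta(t)}{(t-\lambda_0)^2}\,dt
=\Phi_+(0)-\Phi_-(0),\\
\tfrac12\ell''(\lambda_0)&=\int_\R\frac{\eta(t)}{(t-\lambda_0)^3}\,dt
=-\int_0^\infty\sigma(\Phi_+'+\Phi_-')\,d\sigma
=\int_0^\infty(\Phi_++\Phi_-)\,d\sigma .
\end{align*}
It follows from \eqref{triangle} that
\[
\tfrac12\ell''(\lambda_0)\ge\Phi_+(0)^2+\Phi_-(0)^2\ge\ell'(\lambda_0)^2 ,
\]
and therefore, at $\lambda_0$,
\begin{equation}\label{second}
\frac{d^2(v^2)}{d\lambda^2}=4v^2\Big((\ell')^2-\tfrac12\ell''\Big)\le0 .
\end{equation}

If equality holds in \eqref{second}, then
$\Phi_\pm(\sigma)=(\Phi_\pm(0)-\sigma/2)_+$. Since $\Phi_-$ is constant near
$0$, it vanishes identically. The form of $\Phi_+$ then shows that $\eta$ equals
$\frac12$ on a possibly empty half-line $(t_0,\infty)$ and vanishes elsewhere.
Hence $K=K_\tau$.

\subsection{Expansions as $\omega\to0$}\label{sec:zero}

We now complete the proof of Theorem \ref{main}. Because $\eta=0$ below
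$\omega_*^2$, we may let $\lambda_0\downarrow0$ in $\Phi_+$. This shows that
\[
\Phi(\sigma)=\int_0^{1/\sigma}\frac{\eta(t)}{t^2}\,dt
\]
is nonnegative. It has compact support and satisfies
$\Phi'(\sigma)=-\eta(1/\sigma)$. By \eqref{exp},
\[
\ell(\lambda)=\sum_{j\ge1}m_j\lambda^j,\qquad
m_j=\int_0^\infty\frac{\eta(t)}{t^{j+1}}\,dt
=-\int_0^\infty\sigma^{j-1}\Phi'(\sigma)\,d\sigma .
\]
Comparison with \eqref{tau} gives $\Phi(0)=m_1=\tau^2/2$. Set
\[
\Psi(\sigma)=\Phi(\sigma)-\tfrac12(\tau^2-\sigma)_+ .
\]
Then $\Psi\ge0$ by \eqref{triangle}, and $\Psi\equiv0$ exactly when $K=K_\tau$.
Integration by parts yields
\begin{equation}\label{mj}
m_j=\frac{\tau^{2j}}{2j}+(j-1)\int_0^\infty\sigma^{j-2}\Psi(\sigma)\,d\sigma,
\qquad j\ge2 .
\end{equation}

Since $-\frac12\log(1-\tau^2\lambda)=\sum_{j\ge1}\tau^{2j}\lambda^j/(2j)$, this is
the first inequality in (ii). It is strict at every order $j\ge2$ unless
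$K=K_\tau$. Exponentiation and integration preserve these inequalities, and
their strictness, for series with nonnegative coefficients. So
$K\succeq K_\tau$, with the strictness asserted in (iii). The series for $K$
converges for $|\omega|<\omega_*$, and the series for $K_\tau$ has radius of
convergence $1/\tau$. Hence $\omega_*\le1/\tau$, and $K\ge K_\tau$ on
$[0,\omega_*)$.

The case $j=2$ of \eqref{mj} reads $m_2-m_1^2=\int\Psi\,d\sigma$. This is
\eqref{second} at $\lambda=0$, again with equality only if $K=K_\tau$. The last
assertion of (iii) is Lemma \ref{lem:growth}. The proof of Theorem \ref{main} is
complete.\qed

\subsection{The scalar case}

We turn to Theorem \ref{scalar}. Replacing $\rho$ by $c^2\rho$ leaves $r_j$ and
$g_j$ unchanged, so we may assume that $c=1$. On the lowest band, $\tr M$
decreases from $2$ to $-2$ (see \cite{E}), and $2\cos K=\tr M$. Thus
$\omega(\pi)\le\omega_*$, and $K(\omega(k))=k$ for $0\le k\le\pi$, the endpoint
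being understood by continuity.

Integrating $K'=e^{\ell}$ gives
$K/\omega=1+a_1\lambda+a_2\lambda^2+a_3\lambda^3+\cdots$, where
\[
a_1=\frac{m_1}3,\qquad a_2=\frac15\Big(m_2+\frac{m_1^2}2\Big),\qquad
a_3=\frac17\Big(m_3+m_1m_2+\frac{m_1^3}6\Big).
\]
We invert $k^2=\lambda+2a_1\lambda^2+(2a_2+a_1^2)\lambda^3+\cdots$ and insert the
result in $K/\omega$, obtaining
\begin{gather*}
r_1=-2a_1,\qquad r_2=7a_1^2-2a_2,\\
g_1=a_1,\qquad g_2=a_2-2a_1^2,\qquad g_3=a_3-6a_1a_2+7a_1^3 .
\end{gather*}
In particular $r_1=-\tau^2/3$ and $h=2\tau$. If $r_1=0$, then $K$ is linear by
Lemma \ref{lem:pass}. Suppose from now on that $r_1\ne0$. Then $\tau>0$, so
$\Psi\not\equiv0$ by Lemma \ref{lem:growth}.

According to \eqref{mj},
\[
\delta_2:=m_2-m_1^2=\int_0^\infty\Psi\,d\sigma>0,\qquad
\delta_3:=m_3-\tfrac43m_1^3=2\int_0^\infty\sigma\Psi\,d\sigma .
\]
Substitution in the formulas above gives
\begin{gather*}
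\tfrac25r_1^2-r_2=\tfrac25\delta_2,\qquad
g_2-\tfrac7{10}g_1^2=\tfrac15\delta_2,\\
g_3-\tfrac{31}{70}g_1^3=\tfrac17\delta_3-\tfrac9{35}m_1\delta_2 .
\end{gather*}
This proves the first two inequalities in \eqref{coeffs}. For the third, observe
that $\Psi'=\Phi'+\frac12\ge0$ on $(0,2m_1)$. It follows that
$\int_0^{2m_1}(\sigma-m_1)\Psi\,d\sigma\ge0$, and the same integrand is
nonnegative for $\sigma>2m_1$. Hence $\delta_3\ge2m_1\delta_2$, and
\[
g_3-\tfrac{31}{70}g_1^3\ge\tfrac1{35}m_1\delta_2>0 .
\]

Next, \eqref{hadamard} with $\theta=0$ gives
\[
4\sin^2(K/2)=2-\tr M=\lambda\prod_j\big(1-\lambda/\lambda_j(0)\big)\le\lambda
\]
for small $\lambda>0$. Comparing the terms of order $k^4$, we see that
$r_1\ge-\frac1{12}$, that is, $h\le1$. By Theorem \ref{main}, $K-K_\tau$ is
strictly increasing on $[0,\omega_*)$. Therefore
\[
\arcsin\frac{h\,\omega(k)}2<\frac{hk}2\le\frac\pi2,\qquad0<k\le\pi ,
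\]
which is \eqref{sine}. The remaining assertions, on the optimality of the
constants and the range of $r_2/r_1^2$, are verified in Example 2 below.\qed

\section{Applications}\label{sec:examples}

We close with four explicit media. The first two show that our bounds are sharp.
The last two show that the bounds do not extend to individual branches of a
system, or to interactions of longer range.

\medskip
\noindent{\bf Example 1 (The Mass--Spring Chain).}
Let $n=1$, take $P=2$ on $(0,\frac12)$ and $P=0$ on $(\frac12,1)$, and set
$Q=2-P$. Then $\tr M=2-\lambda$, so that
\[
K=2\arcsin\frac\omega2,\qquad v^2=1-\frac\lambda4,\qquad
r_1=-\frac1{12},\qquad r_2=\frac1{360}.
\]
Here $K=K_\tau$ with $\tau=\frac12$, and equality holds in (i) and (ii) of
Theorem \ref{main}. A direct sum of $n$ copies gives equality for systems. From
\[
\frac{k/2}{\sin(k/2)}=1+\frac{k^2}{24}+\frac{7k^4}{5760}
+\frac{31k^6}{967680}+\cdots
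\]
we read off $g_2=\frac7{10}g_1^2$ and $g_3=\frac{31}{70}g_1^3$.

\medskip
\noindent{\bf Example 2 (Two Layers).}
Two-layer media are treated in \cite[Proposition 13.3]{EM}, and we need only the
simplest family. Let $L=\rho=1$ on $(0,\frac12)$ and $L=\rho=z>1$ on
$(\frac12,1)$. With $\varepsilon=2\sqrt z/(1+z)\in(0,1)$, we have
$\tr M=2-4\varepsilon^{-2}\sin^2(\omega/2)$. Hence $c=\varepsilon$ and
\[
\omega(k)=2\arcsin\Big(\varepsilon\sin\frac k2\Big),\qquad
r_1=-\frac{1-\varepsilon^2}{12},\qquad
r_2=\frac{(1-\varepsilon^2)(1-4\varepsilon^2)}{360}.
\]
The ratio
\[
\frac{r_2}{r_1^2}=\frac25\cdot\frac{1-4\varepsilon^2}{1-\varepsilon^2}
\]
runs through all of $(-\infty,\frac25)$. As $\varepsilon\to0$, $\omega(k)/c$ tends
to $2\sin(k/2)$ uniformly in a complex neighborhood of $0$. The Taylor
coefficients therefore converge to those of Example 1, and none of the constants
in \eqref{coeffs} can be improved.

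\medskip
\noindent{\bf Example 3 (A Twisted Medium).}
Let $n=2$, $q=2\pi$ and $0<\alpha<1$, and let $R(x)$ be the rotation through the
angle $qx$. Take $Q=I$ and
$P=R\operatorname{diag}(1+\alpha,1-\alpha)R^t$. Solutions of the form
$u=R(x)e^{i\beta x}u_0$ exist when
\[
\beta^2=q^2+\omega^2\pm\omega\sqrt{4q^2+\alpha^2\omega^2}.
\]
For small $\omega$, the two right-moving waves have wavenumbers
\[
k_\pm(\omega)=\omega+\frac{\alpha^2}{8q^2}\,\omega^3
\mp\frac{\alpha^2}{8q^3}\,\omega^4+O(\omega^5).
\]
The squared group velocity of the first wave is a convergent series in
$\sqrt\lambda$,
\[
(k_+')^{-2}=1-\frac{3\alpha^2}{4q^2}\,\lambda
+\frac{\alpha^2}{q^3}\,\lambda^{3/2}+O(\lambda^2),
\]
and it is strictly convex for small $\lambda>0$. So concavity can fail for a
single branch, although by Theorem \ref{main} it holds for $K=k_++k_-$.

\medskip
\noindent{\bf Example 4 (Springs of Longer Range).}
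Consider a chain of unit masses in which masses at distance $j$ are joined by
springs of stiffness $s_j\ge0$, with finitely many $s_j$ nonzero. Then
$\omega^2=\sum_j2s_j(1-\cos jk)$. With $S_p=\sum_js_jj^p$ we find
\[
\frac{r_2}{r_1^2}=\frac25\cdot\frac{S_2S_6}{S_4^2}.
\]
By the Cauchy--Schwarz inequality, this exceeds $\frac25$ as soon as two of the
$s_j$ are positive. Theorem \ref{scalar} thus shows that no scalar periodic
medium \eqref{wave}, of any period, can match the dispersion relation of such a
chain through order $k^6$.

\end{document}
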